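# From A to B is hard: free lattices and exact complexity between two six-element monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jackson and Zhang found continuum many varieties between those generated by the monoids $B_2^1$ and $A_2^1$, and showed that no finite set of identities defines the first within the second. We strengthen both conclusions. Their intervals contain free lattices of rank $2^{\aleph_0}$, and separating the two varieties is PSPACE-complete. We also show that membership in the variety of $A_2^1$ is coNEXPTIME-complete, and we settle the remaining half of a question of Lee.

## 1. Introduction

Let $\mathbf A$ and $\mathbf B$ be the monoid varieties generated by $A_2^1$ and by the Brandt monoid $B_2^1$. Let $\mathbf Z$ be generated by $M(z_\infty)$, the Rees quotient of the free monoid whose nonzero elements are the factors of the Zimin words $z_0=x_0$, $z_{n+1}=z_nx_{n+1}z_n$. Let $\mathbf C\subseteq\mathbf E$ be the varieties defined by $x^2y\approx yx^2$ and by $x^2y^2\approx y^2x^2$, respectively. It is known that $\mathbf Z\subseteq\mathbf B\wedge\mathbf C$ and $\mathbf B\subseteq\mathbf A\wedge\mathbf E$.

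The *membership problem* for a variety asks whether a finite monoid, given by its multiplication table, belongs to it. All reductions are polynomial-time many-one reductions.

### Previous results

Jackson and Zhang [JZ] proved that $[\mathbf B,\mathbf A\wedge\mathbf E]$ and $[\mathbf Z,\mathbf B\wedge\mathbf C]$ have cardinality $2^{\aleph_0}$. They also proved that no finite set of identities defines $\mathbf B$ within $\mathbf A$, or $\mathbf Z$ within $\mathbf B$. Lee [L, Question 7.5] had asked whether the inclusions $\mathbf Z\subseteq\mathbf B\wedge\mathbf C\subseteq\mathbf A\wedge\mathbf C$ are strict, and [JZ] settles only the first.

Gusev [G] later showed that every finite lattice embeds in the subvariety lattice of $\mathbf B$. The varieties in his embeddings do not contain $\mathbf Z$, so they lie outside these intervals.

Jackson [J1] proved that membership in $\mathbf B$ is NP-hard. The complexity of membership in $\mathbf A$ is posed as an open problem in [J1] and [JZ]. For varieties generated by a finite semigroup, the strongest lower bound I know of is DP-hardness, proved by Jackson in 2026 [J2].

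### New results

Write $\mathrm{Eq}(k)$ for the lattice of partitions of a $k$-element set.

**Theorem 1.** *Each of the intervals*
$$[\mathbf B,\ \mathbf A\wedge\mathbf E],\qquad[\mathbf B\wedge\mathbf C,\ \mathbf A\wedge\mathbf C],\qquad[\mathbf Z,\ \mathbf B\wedge\mathbf C]$$
*has a subinterval that maps homomorphically onto the dual of $\prod_{k\ge2}\mathrm{Eq}(k)$. Each contains a free lattice of rank $2^{\aleph_0}$ as a sublattice. In particular, Lee's second inclusion is strict.*

**Theorem 2.**

*(a) Membership in $\mathbf B$ is PSPACE-complete, even for monoids promised to lie in $\mathbf A\wedge\mathbf C$.*

*(b) There is $\varepsilon>0$ such that, for all large $N$, some monoid of order at most $N$ lies in $\mathbf A\wedge\mathbf C$ and satisfies every identity of $\mathbf B$ of length at most $2^{N^\varepsilon}$, but does not lie in $\mathbf B$.*

*(c) Every variety between $\mathbf B\wedge\mathbf C$ and $\mathbf A$ has a PSPACE-hard membership problem.*

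**Theorem 3.** *Membership in $\mathbf A$ is coNEXPTIME-complete, and so is membership in $\mathbf A\wedge\mathbf E$.*

Theorem 1 strengthens both cardinality results of [JZ]. Theorem 2(b) is a quantitative strengthening of their result that $\mathbf B$ is not finitely based within $\mathbf A$. By Theorem 3 and the time hierarchy theorem, membership in $\mathbf A$ is unconditionally not decidable in polynomial time.

Several ideas have precedents. Encoding partitions by sets of words follows [GL, G]. Reducing from a language to a monoid that recognises it follows Klíma, Kunc and Polák, as described in [J2]. Direct powers of $B_2^1$ are known to encode polynomial-space computation [St]. The main new step, in Section 4, hides such a computation inside an identity of $A_2^1$ while keeping the test monoid polynomially small.

## 2. Preliminaries

The *content* of a word is its set of letters. The word $w_Y$ is obtained from $w$ by deleting all letters outside $Y$. A *2-factor* is a factor of length two. We write $u\equiv_{\mathbf V}v$ if $\mathbf V$ satisfies $u\approx v$. A word is an *isoterm* for $\mathbf V$ if its $\equiv_{\mathbf V}$-class is a singleton.

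Both $A_2^1$ and $B_2^1$ consist of $0$, $1$ and the pairs $(i,j)\in\{0,1\}^2$. The product $(i,j)(k,l)$ is either $(i,l)$ or $0$. In $A_2^1$ it is $0$ exactly when $j=k=1$. In $B_2^1$ it is $0$ exactly when $j\ne k$.

We regard $B_2^1$ as a monoid of partial maps on $\{0,1\}$, where $(i,j)$ is defined only at $i$ and sends it to $j$. Put $a=(0,1)$ and $b=(1,0)$. The other elements of $B_2^1$ are commuting idempotents.

Let $\phi$ be a homomorphism from a free monoid to either monoid, and let $Y=\{x:\phi(x)\ne1\}$. The multiplication rules give:

$(*)$ We have $\phi(w)=0$ exactly when $\phi$ vanishes on a letter or a 2-factor of $w_Y$. Otherwise $\phi(w)$ is $1$ if $w_Y$ is empty, and is a pair determined by the first and last letters of $w_Y$ if not.

Two words *have the same ends* if both are empty, or if they have the same first letter and the same last letter. The following criterion is well known.

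**Lemma 1.** *We have $u\equiv_{\mathbf A}v$ if and only if, for every $Y$, the words $u_Y$ and $v_Y$ have the same ends and the same set of 2-factors.*

*Proof.* Sufficiency follows from $(*)$. For necessity, send the letters outside $Y$ to $1$, and let square brackets denote truth values. Sending each $z\in Y$ to $([z=y],[z=x])$ gives $w$ the value $0$ exactly when $xy$ is a factor of $w_Y$. The assignments $z\mapsto([z=y],0)$ and $z\mapsto(0,[z=x])$ detect the first and last letters. ∎

**Lemma 2.** *Let $u=u_0s_1u_1\cdots s_mu_m$, where each letter $s_j$ occurs once in $u$, and let $v\equiv_{\mathbf B}u$. Then $v=v_0s_1v_1\cdots s_mv_m$, where $v_j$ and $u_j$ have the same content. If a homomorphism $\phi$ into $B_2^1$ is nonzero on every $u_j$, then $\phi(v_j)=\phi(u_j)$ for every $j$.*

*Proof.* Add new letters $s_0$ and $s_{m+1}$ at the two ends of both words. In the next three assignments, unmentioned letters go to $1$.

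The assignment $s_j\mapsto a$ shows that $s_j$ occurs once in $v$. The assignment $s_j\mapsto a$, $s_{j+1}\mapsto b$ shows that these letters keep their order. If in addition $x\mapsto(0,0)$, the value is $0$ exactly when $x$ occurs between them. This proves the first assertion.

For the second, choose $i_j,k_j$ such that $\phi(u_j)$ maps $i_j$ to $k_j$. Redefine $\phi(s_j)=(k_{j-1},i_j)$, where $k_{-1}=i_{m+1}=0$. The first word is now nonzero, and hence so is the second. Thus $\phi(v_j)$ also maps $i_j$ to $k_j$. Since the contents agree, $\phi(u_j)$ and $\phi(v_j)$ are either both $1$ or both $(i_j,k_j)$. ∎

A language $U$ is *$\mathbf V$-closed* if it is a union of $\equiv_{\mathbf V}$-classes. The syntactic congruence is the largest congruence saturating $U$. Hence the syntactic monoid satisfies
$$\mathrm{Syn}(U)\in\mathbf V\iff U\text{ is }\mathbf V\text{-closed}.$$
If all words of $U$ are square-free, then $\mathrm{Syn}(U)\in\mathbf C$, because every nonempty square represents zero.

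**Lemma 3.** *Suppose we are given a homomorphism $\mu:X^*\to M$ to a finite monoid and subsets $M_0,\dots,M_m$ of $M$. Put $L_j=\mu^{-1}(M_j)$ and $U=L_0s_1L_1\cdots s_mL_m$, where the $s_j$ are distinct new letters. Then $\mathrm{Syn}(U)$ and the syntactic homomorphism can be computed in polynomial time.*

*Proof.* Adjoin to $M$ a new zero and all quadruples $(e,i,j,f)$ with $e,f\in M$ and $1\le i\le j\le m$. Elements of $M$ multiply into the first coordinate from the left and into the last from the right. Put
$$(e,i,j,f)(e',i',j',f')=(e,i,j',f')\quad\text{if }i'=j+1\text{ and }fe'\in M_j,$$
and let all other products of quadruples be zero. This is a monoid.

Extend $\mu$ by $s_j\mapsto(1,j,j,1)$. Then $U$ is the preimage of $M_0\times\{1\}\times\{m\}\times M_m$. Compute the image of this homomorphism, and identify the elements that no two-sided context distinguishes. ∎

We apply Lemma 3 to two kinds of language.

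* Explicitly listed finite languages are simultaneously recognised by the Rees quotient whose nonzero elements are the factors of the listed words.
* Given a directed graph whose edges are distinct letters, the set of walks between two fixed vertices is recognised by the Brandt monoid consisting of $0$, $1$ and all pairs of vertices.

These two monoids, and their direct product, have polynomial size.

## 3. Proof of Theorem 1

Let $W_k$ $(k\ge2)$ be disjoint sets, where $W_k$ consists of $k$ words with a common content. Let $W$ be their union. Call the family *rigid* if it has the following property: whenever $u,v\in W_k$, a substitution $\theta$ satisfies $\theta(u)\ne\theta(v)$, and $\theta(u)$ is a factor of some $w\in W$, then $w=u$ and $\theta$ fixes every letter of $u$. Substitutions may erase letters.

**Lemma 4.** *Let $\mathbf L\subseteq\mathbf U$ be varieties. Suppose that a rigid family consists of isoterms for $\mathbf U$, and that each $W_k$ lies in one $\equiv_{\mathbf L}$-class. Then $[\mathbf L,\mathbf U]$ has both properties stated in Theorem 1.*

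*Proof.* Let $\pi=(\pi_k)$ be a sequence of partitions of the sets $W_k$. Define $\mathbf U_\pi$ within $\mathbf U$ by the identities $u\approx v$ with $(u,v)\in\pi_k$, $k\ge2$.

An identity of $\mathbf U$ cannot change a word $w\in W_k$. By rigidity, an application of one of the added identities can only replace $w$ by a $\pi_k$-related word. Hence the $\equiv_{\mathbf U_\pi}$-class of $w$ is exactly its $\pi_k$-class.

Let $\mathbf K$ be the variety $\mathbf U_\pi$ in which every $\pi_k$ has one block. Then $\mathbf L\subseteq\mathbf K$. For every $\mathbf V\in[\mathbf K,\mathbf U]$, each $W_k$ is a union of $\equiv_{\mathbf V}$-classes. So restricting these relations to $W_k$ preserves both intersections and transitive closures of unions. Therefore
$$\mathbf V\mapsto(\equiv_{\mathbf V}|_{W_k})_{k\ge2}$$
turns joins into meets and meets into joins. It is onto, since it sends $\mathbf U_\pi$ to $\pi$.

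Now consider the countably many triples $(r,k,f)$ with $f:\{0,1\}^r\to\mathrm{Eq}(k)$. Assign to each its own coordinate $l\ge k$ of the product, and embed $\mathrm{Eq}(k)$ in $\mathrm{Eq}(l)$ by adding singleton blocks. For $\sigma\in\{0,1\}^{\mathbb N}$, let $g_\sigma$ have value $f(\sigma_1,\dots,\sigma_r)$ at that coordinate, and the equality relation at all unassigned coordinates.

Any finitely many distinct $g_\sigma$ take any prescribed values from any $\mathrm{Eq}(k)$ at some coordinate. No nontrivial lattice identity holds in all finite partition lattices [Sa]. So the $g_\sigma$ freely generate a free lattice, and so does any choice of their preimages in $[\mathbf K,\mathbf U]$. ∎

The identity $x^2y\approx yx^2$ cannot change a square-free word. Thus a square-free isoterm for $\mathbf V$ is an isoterm for $\mathbf V\wedge\mathbf C$, and hence also for $\mathbf V\wedge\mathbf E$.

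### The first two intervals

Put $n=2k+1$, and read subscripts of $x$ modulo $n$. Let $W_k$ consist of the square-free words
$$u=(x_1x_2x_1)\,s_1\,(x_2x_3x_2)\,s_2\cdots(x_nx_1x_n)\,s_n\,t,$$
where $t$ is one of the $k$ cyclic shifts of $x_2x_4\cdots x_{2k}$.

*The words of $W_k$ are $\mathbf B$-equivalent.* If all $x_i$ receive idempotent values, these values commute. If $x_i$ receives $a$ or $b$ and $x_ix_{i+1}x_i$ is nonzero, then $x_{i+1}$ receives the other of $a,b$. This cannot continue around an odd cycle, so in that case all the words have value $0$.

*They are isoterms for $\mathbf A$.* Let $v\equiv_{\mathbf A}u$. By Lemma 2, $v=v_1s_1\cdots v_ns_nt'$, where $v_i$ has content $\{x_i,x_{i+1}\}$ and $t'$ has the content of $t$.

For $Y=\{x_i,x_{i+1},s_1,\dots,s_n\}$, the word $u_Y$ has no factor $x_ix_i$. By Lemma 1, any two occurrences of $x_i$ in one block of $v$ are therefore separated by $x_{i+1}$. So $t'$ has no repeated letter, and $v_i$ contains $x_{i+1}$ once, with at most one $x_i$ on each side.

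Lemma 1, with $Y$ the whole alphabet, shows that $v_i$ begins and ends with $x_i$. Hence $v_i=x_ix_{i+1}x_i$. Finally, taking $Y=\{s_n,x_i,x_j\}$ shows that the letters of $t'$ are ordered as in $t$. Thus $v=u$.

*The family is rigid.* Suppose that $u,v\in W_k$, that $\theta(u)\neq\theta(v)$, and that $\theta(u)$ is a factor of $w\in W_l$. Put $m=2l+1$.

Some $\theta(x_i)$ is nonempty. As $w$ is square-free, $\theta(x_{i+1})$ is then nonempty, and so all $\theta(x_i)$ are nonempty. Each occurs more than once in $w$, so none contains an $s_j$. Hence $\theta(x_ix_{i+1}x_i)$ is one of the blocks $x_{f(i)}x_{f(i)+1}x_{f(i)}$ of $w$.

We have $1\le f(1)<\dots<f(n)\le m$. We also have $f(i+1)\equiv f(i)+1\pmod m$ for all $i$, where $f(n+1)=f(1)$. This forces $m=n$ and $f(i)=i$. So $\theta$ fixes every $x_i$, and every $s_i$ with $i<n$. Finally, $\theta(s_n)t$ is a prefix of the suffix $s_nt_w$ of $w$, where $|t_w|=|t|$. This forces $\theta(s_n)=s_n$ and $t=t_w$.

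Lemma 4 now applies to the first two intervals.

### The third interval

Again put $n=2k+1$. Let $w_n$ be the word of length $4n-1$ whose odd positions spell $(x_1\cdots x_n)^2$ and whose even positions spell $(yz)^{n-1}y$. Jackson and Zhang [JZ, Section 4] proved that $w_n$ is an isoterm for $\mathbf B$ for every odd $n\ge3$.

The two occurrences of $x_i$ are at distance $2n\equiv2\pmod4$. So no 2-factor of $w_n$ is repeated, and $w_n$ is square-free. Put
$$W_k=\{w_nsx_i:1\le i\le k\}.$$

*The words of $W_k$ are $\mathbf Z$-equivalent.* In a nonempty factor of a Zimin word, the letter of largest index occurs once. Every letter of $w_n$ is repeated. So an assignment into $M(z_\infty)$ that makes $w_n$ nonzero sends all its letters to $1$.

*They are isoterms for $\mathbf B$.* By Lemma 2, a word equivalent to $w_nsx_i$ has the form $vsx_i^e$. Moreover, $\phi(v)=\phi(w_n)$ and $\phi(x_i^e)=\phi(x_i)$ whenever $\phi(w_n)\ne0$. Sending all $x_j$ to $a$, and $y,z$ to $b$, gives $e=1$. Lemma 2 with the two words interchanged gives $\phi(v)=\phi(w_n)$ whenever $\phi(v)\ne0$. Thus $v\equiv_{\mathbf B}w_n$, and so $v=w_n$.

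*The family is rigid.* Suppose that $\theta(w_nsx_i)$ is a factor of $w_msx_j$ and that $\theta(w_n)$ is nonempty. Every letter of $\theta(w_n)$ is repeated, so $\theta(w_n)$ is a factor of $w_m$. Since $w_m$ has no repeated 2-factor, $\theta$ sends each letter of $w_n$ to a letter or to $1$.

One of $y,z$, call it $c$, is not erased, since otherwise $\theta(w_n)$ would be a square. It occurs at least four times, so $\theta(c)\in\{y,z\}$. Consecutive occurrences of $y$, and of $z$, are at distance four in both $w_n$ and $w_m$. Hence nothing between the first and last $c$ is erased. Every letter of $w_n$ occurs there, so no letter of $w_n$ is erased.

The letter $\theta(x_1)$ now has two occurrences at distance $2n\equiv2\pmod 4$. It is therefore one of $x_1,\dots,x_m$, and $m=n$. Thus $\theta(w_n)=w_n$. Finally, $\theta(s)x_i$ is a prefix of $sx_j$, so $\theta(s)=s$ and $i=j$.

Lemma 4 completes the proof of Theorem 1. ∎

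## 4. Hiding a computation in an identity

All constructions in this section take polynomial time.

### 4.1. Systems

A *system* has a finite set of *bits*, a finite set $O$ of *operators*, and an initial state $I$ and a final state $F$. A *state* assigns $0$ or $1$ to each bit. Each operator acts on each bit as a nonzero element of $B_2^1$, and on at least one bit as $a$ or $b$. Operators are thus partial maps on states. Let $\Lambda\subseteq O^*$ be the set of words leading from $I$ to $F$.

We describe operators in the following terms, with unmentioned bits acted on as $1$.

* An operator *requires* $p=i$ if it acts on $p$ as $(i,i)$.
* It *moves a token* from $p$ to $p'$ if it acts on $p$ as $b$ and on $p'$ as $a$.
* The *jump* from a state $S$ to a different state $S'$ acts on every bit $p$ as $(S_p,S'_p)$.

A *machine* is a one-tape Turing machine with tape alphabet $\{0,1\}$, confined to a number of cells given in unary. It has distinct initial and final configurations $I$ and $F$. It moves its head at every step, never returns to $I$, and halts at $F$. It *accepts* if it can reach $F$.

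A machine gives a system as follows. There is a *head bit* for each pair of a control state and a cell. There is a *tape bit* $[i,e]$ meaning that cell $i$ contains $e$. Each instruction at each cell is an operator. It moves a token between the appropriate head bits. It also requires the tape bit it reads to be $1$ or, if the symbol changes, moves a token between the two tape bits of that cell. Then $\Lambda$ is the set of accepting computations.

For the rest of this section, fix a system with operators $o_1,\dots,o_k$. Two operators are distinguished: $\mathsf x=o_1$ and $\mathsf y=o_2$.

### 4.2. A common prefix and suffix

We enlarge the system by operators $c_0,\dots,c_{2k+1}$, so that its language becomes $P\Lambda Q$, where
$$P=c_0o_1c_1o_2\cdots o_kc_k,\qquad Q=c_{k+1}o_1c_{k+2}o_2\cdots o_kc_{2k+1}.$$

Give each $o_j$ a new *guard* bit, which it requires to be $1$. Add further bits, untouched by $O$, that store a *phase* in $\{0,\dots,2k+2\}$. Choose a state $S_j$ of the original system at which $o_j$ is defined. Specify an entry state and an exit state for each phase:

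* In phases $0$ and $2k+2$, all bits other than the phase bits are $0$, both on entry and on exit.
* In phases $j$ and $k+1+j$, where $1\le j\le k$, the only guard equal to $1$ is that of $o_j$. The entry is $S_j$ and the exit is its image under $o_j$.
* In phase $k+1$, all guards are $1$. The entry is $I$ and the exit is $F$.

Let $c_i$ be the jump from the exit of phase $i$ to the entry of phase $i+1$. The new initial and final states are those of phases $0$ and $2k+2$.

The operator $o_j$ changes the state and cannot be applied twice in succession. So it is applied exactly once in each of phases $j$ and $k+1+j$. The new language is therefore $P\Lambda Q$.

### 4.3. A sparse encoding

For each operator $o$ of the enlarged system, form a nonempty list of labels. A bit $p$ contributes $p^+$, $p^-$, $p^+p^-$, $p^-p^+$ or nothing, according as $o$ acts on it as $a$, $b$, $ab$, $ba$ or $1$.

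Build a directed cycle, the *petal* of $o$, whose edges carry these labels in order. Insert two unlabelled edges before the first label, between consecutive labels, and after the last label. All petals begin and end at one vertex, the *hub*, and are otherwise disjoint.

Let $X$ be the set of edges, regarded as letters. Let $\hat o\in X^*$ be the word read around the petal of $o$, and extend the hat multiplicatively to words.

A *place* is a vertex or a bit. For each place $p$, define $\phi_p:X^*\to B_2^1$ as follows.

* If $p$ is a vertex, edges entering $p$ go to $a$, and edges leaving $p$ go to $b$.
* If $p$ is a bit, edges labelled $p^+$ go to $a$, and edges labelled $p^-$ go to $b$.

All other edges go to $1$. An edge $x$ *touches* $p$ if $\phi_p(x)\ne1$. The encoding has three properties.

**(S1)** Every edge touches two or three places.

**(S2)** Two distinct edges share at most one place.

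**(S3)** No three distinct edges pairwise share three distinct places.

Here (S1) is immediate. Property (S2) holds because petals have length at least five and labelled edges are never adjacent. For (S3), the three places cannot all be vertices, since the graph has no triangles. Two of them cannot be bits, since no edge has two labels. If exactly one were a bit, two labelled edges would be adjacent to a common edge, which the spacing excludes.

Give the hub initial and final value $1$, and every other vertex initial and final value $0$. Bits have their initial and final values from the enlarged system. A *run* is a word $r\in X^*$ such that every $\phi_p(r)$ maps the initial value of $p$ to its final value.

While a run is read, exactly one vertex has value $1$, and the next edge must leave that vertex. So a run is a product of petals. Also, $\phi_p(\hat o)$ is the action of $o$ on $p$, for every bit $p$. The set of runs is therefore
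$$R=\{r(\lambda):\lambda\in\Lambda\},\qquad r(\lambda)=\hat P\hat\lambda\hat Q.$$

Let $\xi$ and $\eta$ be the second edges of the petals of $\mathsf x$ and $\mathsf y$. For each of the two pairs $(x,y)=(\xi,\eta),(\eta,\xi)$, add two *auxiliary letters* $t_x,t_x'$. Extend $\phi_p$ by sending both to $(1,1)$ if $p$ is the terminal vertex of $x$ or the initial vertex of $y$, and to $1$ otherwise. For each auxiliary letter $t$, let $\phi_t$ send $t$ to $a$ and all other letters to $1$.

A word is *admissible* if all the $\phi_p$ and $\phi_t$ are nonzero on it. Runs are admissible. For an admissible word $h$, let $[h]$ be the set of admissible words with the same content as $h$.

### 4.4. Masks

A *mask* is an admissible word over $X$ of one of the following forms:

1. $xy$, where $x\ne y$;
2. $xzy$, where $x,z,y$ are distinct and touch a common place;
3. $xz_1\cdots z_jx$, where $p_1,\dots,p_j$ are the places touched by $x$, and $z_i\ne x$ touches $p_i$.

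In form 3, (S2) shows that $z_i$ shares only $p_i$ with $x$, so the $z_i$ are distinct. By (S3), no two of them share a place.

A *bridge* is one of the six admissible words
$$xt_xy,\qquad xt_x'y,\qquad xt_xt_x'y,\qquad\text{where }\{x,y\}=\{\xi,\eta\}.$$

**Lemma 5.**

*(i) If $r$ is a run and $xy$ is a 2-factor of $r_Y$, then $h_Y=xy$ for some mask $h$.*

*(ii) If $h$ is a mask or a bridge, every word in $[h]$ is square-free and has length at most five. If $h$ is a bridge, every word in $[h]$ contains $\xi$ and $\eta$ once each, with an auxiliary letter between them.*

*(iii) The only masks containing both $\xi$ and $\eta$ are $\xi\eta$ and $\eta\xi$.*

*Proof.* (i) The run has a factor $xwy$ in which $w$ contains no letter of $Y$. If $xy$ is admissible, it is a mask of form 1.

Suppose that $x\ne y$ and $xy$ is not admissible. Then $x$ and $y$ have the same value, $a$ or $b$, at their unique common place. Since $xwy$ is admissible, some letter $z$ of $w$ has the opposite value there. By (S2), no two of $x,z,y$ share any other place. So $xzy$ is a mask.

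Suppose that $x=y$. For each place $p_i$ touched by $x$, choose a letter $z_i$ of $w$ with the opposite value at $p_i$. Each $z_i$ shares only $p_i$ with $x$, and shares no place with the other chosen letters. So $xz_1\cdots z_jx$ is a mask.

In every case the inner letters of the mask lie outside $Y$.

(ii) Consider a letter of a mask, other than $x$ in form 3. It touches a place that no other letter of the mask touches. Since $a^2=b^2=0$, it occurs only once in any word of $[h]$. In form 3, the place $p_1$ forces $x$ and $z_1$ to alternate. So $x$ occurs at most twice, and $xx$ is not a factor. This proves the claim for masks.

For a bridge, the initial vertex of $x$, the terminal vertex of $y$, and the maps $\phi_t$ prevent any repetition of letters. The terminal vertex of $x$ forces the auxiliary letters to follow $x$, since $(1,1)a=0$. The initial vertex of $y$ forces them to precede $y$, since $b(1,1)=0$.

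(iii) In forms 2 and 3, every letter shares a place with the first letter. An edge that shares a place with $\xi$ lies in the petal of $\mathsf x$. An edge that shares a place with $\eta$ lies in the petal of $\mathsf y$. No edge does both. ∎

### 4.5. The header

Given a list $h_1,\dots,h_m$ of masks and bridges, take new letters $s_1,\dots,s_m$ and put
$$\mathbf h=h_1s_1\cdots h_ms_m,\qquad H=[h_1]s_1\cdots[h_m]s_m.$$
There are polynomially many masks, and each $[h_j]$ has bounded size. The purpose of $\mathbf h$ is to display in advance the 2-factors that projections of runs can have.

For $G\subseteq O\setminus\{\mathsf x,\mathsf y\}$, let $Y(G)$ consist of $\xi$, $\eta$, and all letters outside the petals of $G\cup\{\mathsf x,\mathsf y\}$. In particular, it contains the $s_j$ and the auxiliary letters.

**Lemma 6.** *Let $r,r'$ be runs.*

*(i) The language $HR$ is $\mathbf B$-closed, and hence $\mathbf A$-closed.*

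*(ii) For every $Y$, the words $r_Y$ and $r'_Y$ have the same ends.*

*(iii) If the list contains all masks, then $\mathbf hr\equiv_{\mathbf A}\mathbf hr'$. The same holds if only the mask $\xi\eta$ is missing, provided that for every $Y$ the word $\xi\eta$ is a factor of both or neither of $r_Y$ and $r'_Y$.*

*(iv) The word $\xi\eta$ is a factor of $r(\lambda)_{Y(G)}$ if and only if $\lambda$ has a factor in $\mathsf xG^*\mathsf y$.*

*Proof.* (i) Every $\phi_p$ and $\phi_t$ is nonzero on each of the blocks into which the $s_j$ divide a word of $HR$. By Lemma 2, a $\mathbf B$-equivalent word has corresponding blocks with the same contents and the same values under these maps. Its first $m$ blocks therefore lie in $[h_1],\dots,[h_m]$, and its last block is a run.

(ii) Every letter of $\hat\lambda$ occurs in both $\hat P$ and $\hat Q$. So $r(\lambda)_Y$ has the same ends as $(\hat P\hat Q)_Y$.

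(iii) By (ii), the words $(\mathbf hr)_Y$ and $(\mathbf hr')_Y$ have the same ends. They also have the same 2-factor, if there is one, across the boundary between the header and the run. By Lemma 5(i), every 2-factor of $r_Y$ or $r'_Y$ already occurs in $\mathbf h_Y$. The only possible exception is $\xi\eta$ when that mask is missing, and the proviso covers this case. Now apply Lemma 1.

(iv) The projection erases the petals of $G$, reduces $\hat{\mathsf x}$ and $\hat{\mathsf y}$ to $\xi$ and $\eta$, and keeps all other petals. So $\xi\eta$ occurs exactly when $P\lambda Q$ has a factor in $\mathsf xG^*\mathsf y$. Such a factor contains no $c_i$, so it lies in $\lambda$. ∎

Each letter of each $\hat c_i$ occurs once in a run, and no petal repeats a letter. Together with Lemma 5(ii), this gives:

$(**)$ Every nonempty square in a word of $H\,r(\lambda)$ lies inside $\hat\lambda$.

## 5. The lower bounds in Theorem 2

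Acceptance by deterministic machines is PSPACE-complete, and so is rejection. We may assume that the machine makes at least two steps. Let $\mathsf x$ and $\mathsf y$ be the operators of these first two steps. They are distinct because the head moves.

Add to the machine's system the jump $o_*$ from $I$ to $F$. Apply Section 4 and put $r_0=r(o_*)$. There are two cases.

* If the machine rejects, then $R=\{r_0\}$.
* If it accepts, then $R=\{r_0,r_1\}$, where $r_1=r(\lambda)$ for the accepting computation $\lambda$.

For a header $H$ specified below, let $U=Hr_0$. By Lemma 3, $\mathrm{Syn}(U)$ is computable in polynomial time. By $(**)$, it lies in $\mathbf C$. If the machine rejects, then $U=HR$, so $\mathrm{Syn}(U)\in\mathbf B\wedge\mathbf C$ by Lemma 6(i).

**Proof of (c).** Let the list consist of all masks. If the machine accepts, Lemma 6(iii) gives $\mathbf hr_0\equiv_{\mathbf A}\mathbf hr_1$. The first word lies in $U$ and the second does not, so $\mathrm{Syn}(U)\notin\mathbf A$. Hence, for any $\mathbf V$ between $\mathbf B\wedge\mathbf C$ and $\mathbf A$, we have $\mathrm{Syn}(U)\in\mathbf V$ exactly when the machine rejects. ∎

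**Proof of hardness in (a).** Let the list consist of the six bridges and all masks other than $\xi\eta$ and $\eta\xi$.

We first check that $U$ is always $\mathbf A$-closed. Put $Y=Y(\varnothing)$. By Lemma 5(ii),(iii) and Lemma 6(iv), no $u\in U$ has $\xi\eta$ as a factor of $u_Y$. On the other hand, if $r_1$ exists, then $\xi\eta$ is a factor of $(r_1)_Y$, because $\lambda$ begins with $\mathsf{xy}$. Lemmas 1 and 6(i) now show that $U$ is $\mathbf A$-closed. So $\mathrm{Syn}(U)\in\mathbf A\wedge\mathbf C$, as the promise requires.

It remains to show that $\mathbf hr_0\equiv_{\mathbf B}\mathbf hr_1$ when the machine accepts. Let $\phi$ be a homomorphism into $B_2^1$. The two words have the same content and the prefix $\mathbf h$. So we may assume that $\phi$ is nonzero on $\mathbf h$ and on every letter.

Suppose that $\phi(xy)=0$, where $\{x,y\}=\{\xi,\eta\}$. Then $\phi(x)=(i,j)$ and $\phi(y)=(j',l)$ with $j\ne j'$. Since $xt_xy$ and $xt'_xy$ are nonzero, $\phi(t_x)=\phi(t'_x)=(j,j')$. But then the bridge $xt_xt'_xy$ is zero, a contradiction.

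Hence $\phi$ is nonzero on every mask. Let $Y'=\{x:\phi(x)\ne1\}$. By Lemma 5(i), $\phi$ is nonzero on every 2-factor of $(r_0)_{Y'}$ and of $(r_1)_{Y'}$. By $(*)$ and Lemma 6(ii), $\phi(r_0)=\phi(r_1)$.

Thus $\mathrm{Syn}(U)\in\mathbf B$ exactly when the machine rejects. ∎

**Proof of (b).** Apply the construction for (a) to a machine of size $n^{O(1)}$ that counts to $2^n$ and then accepts. We obtain $M_n=\mathrm{Syn}(U)$, which lies in $\mathbf A\wedge\mathbf C$ but not in $\mathbf B$. For some constant $c$ and all $n\ge2$, the order of $M_n$ and the lengths of the words of $U$ are at most $n^c$. On the other hand, $|r_1|\ge2^n$.

Suppose that $M_n$ fails an identity $u\approx v$ of $\mathbf B$. After interchanging $u$ and $v$ if necessary, there are a substitution $\theta$ and words $e,f$ such that
$$e\,\theta(u)f\in U,\qquad e\,\theta(v)f\notin U.$$
By Lemma 6(i), the second word lies in $Hr_1$. Since $u$ and $v$ have the same content, $\theta$ sends each letter of $v$ to a word of length at most $n^c$. Therefore
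$$2^n\le|e\,\theta(v)f|\le n^c(|v|+1).$$
Taking $n=\lfloor N^{1/c}\rfloor$ and $\varepsilon=1/(2c)$ proves (b). ∎

## 6. The lower bound in Theorem 3

We now omit the mask $\xi\eta$. The projections in which $\xi\eta$ occurs then serve as an exponentially large memory.

### 6.1. Declarations and queries

Fix $L\in\mathrm{NEXPTIME}$ and an input $w$. By the Cook–Levin tableau construction, $w\in L$ exactly when an exponentially large array can be filled with symbols from a fixed alphabet so as to satisfy a list of local conditions. Each condition concerns at most six entries, and the list can be generated in polynomial space. Encode a pair (position, symbol) by a string $d\in\{0,1\}^n$, where $n$ is polynomial in $|w|$.

In polynomial time we construct a nondeterministic machine, some of whose instructions are marked *declare* or *query*. Such an instruction declares, or queries, the string held in the first $n$ cells after the step. The marks do not affect the computation. The machine does the following.

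1. For each position of the array in turn, it guesses one symbol and declares the resulting pair.
2. For each local condition in turn, it guesses symbols satisfying the condition and queries the resulting pairs.
3. It accepts.

Call an accepting computation *consistent* if every string it queries is one that it declares. Exactly one symbol is declared for each position. Hence $w\in L$ if and only if there is a consistent accepting computation.

### 6.2. The system

Add to the machine's system the bits $\mathit{idle}$, $\mathit{flag}$, $\mathit{free}$, and $\kappa_0,\dots,\kappa_{n+1}$. In $I$ and $F$, the bit $\mathit{idle}$ is $1$ and the other new bits are $0$. Let $J$ be the state in which $\mathit{idle}$, $\mathit{free}$ and all tape bits are $1$, and all other bits are $0$.

Unmarked machine operators now require $\mathit{idle}=1$. Marked ones move a token from $\mathit{idle}$ to $\kappa_0$. Those marked *query* also act as $a$ on $\mathit{flag}$. Add the following operators.

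| Operator | Action |
|---|---|
| $\mathsf x$ | moves a token from $\kappa_0$ to $\kappa_1$ |
| $\mathsf g_{i,e}$, for $1\le i\le n$ and $e\in\{0,1\}$ | requires $[i,e]=1$ and moves a token from $\kappa_i$ to $\kappa_{i+1}$ |
| $\mathsf q$ | requires $\kappa_{n+1}=1$ and acts as $b$ on $\mathit{flag}$ |
| $\mathsf y$ | requires $\mathit{flag}=0$ and moves a token from $\kappa_{n+1}$ to $\mathit{idle}$ |
| $\rho$ | requires $\mathit{free}=1$ and moves a token from $\mathit{idle}$ to $\kappa_0$ |
| $\alpha$ | jumps from $I$ to $J$ |
| $\beta$ | jumps from $J$ to $F$ |

Put $\mathsf g_d=\mathsf g_{1,d_1}\cdots\mathsf g_{n,d_n}$. Call $\mathsf x\mathsf g_d\mathsf y$ a *declaration of $d$*, and $\mathsf x\mathsf g_d\mathsf q\mathsf y$ a *query of $d$*.

After $\alpha$, all head bits are $0$, so no machine operator applies. All tape bits are $1$, so every string $d$ is available. The words of $\Lambda$ beginning with $\alpha$ therefore form the set
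$$\Lambda_0=\alpha\,\{\rho\,\mathsf x\mathsf g_d\mathsf y:d\in\{0,1\}^n\}^*\,\beta.$$
The other words of $\Lambda$ are the accepting computations of the machine, with the corresponding declaration or query inserted after each marked step. In every word of $\Lambda$, the operators $\mathsf x$ and $\mathsf y$ occur only within declarations and queries.

### 6.3. The reduction

Apply Section 4, with the list of all masks except $\xi\eta$. Let $H'$ be obtained from $H$ by replacing the block language $[\eta\xi]=\{\eta\xi,\xi\eta\}$ with $\{\eta\xi\}$. Put
$$U=H'\,\hat P\hat\Lambda_0\hat Q.$$

The set $\Lambda_0$ consists of the walks between two fixed vertices of a graph of size $O(n)$ whose edges are distinct operators. Subdividing its edges gives such a description of $\hat\Lambda_0$. Apply Lemma 3 first to $\hat P\hat\Lambda_0\hat Q$, with the letters of the $\hat c_i$ as separators. Then apply it to $U$, with the $s_j$ as separators. This computes $\mathrm{Syn}(U)$ in polynomial time.

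We also have $\mathrm{Syn}(U)\in\mathbf E$. Indeed, suppose that a word of $U$ has a factor $u^2v^2$ with $u,v$ nonempty. By $(**)$, $u$ and $v$ are closed walks at the same vertex of the graph just described. So replacing this factor by $v^2u^2$ gives another word of $U$.

The following claim therefore proves that both problems in Theorem 3 are coNEXPTIME-hard.

**Claim.** *The language $U$ is $\mathbf A$-closed if and only if $w\notin L$.*

*Proof.* Suppose that $w\in L$. Let $\lambda\in\Lambda\setminus\Lambda_0$ come from a consistent accepting computation. Choose $\lambda_0\in\Lambda_0$ that declares exactly the same strings.

In both $P\lambda Q$ and $P\lambda_0Q$, the operators $\mathsf x$ and $\mathsf y$ alternate. Consider the factors lying strictly between an $\mathsf x$ and the next $\mathsf y$. In $P\lambda_0Q$, these are $c_1$, $c_{k+2}$, and the words $\mathsf g_d$ for the declared strings $d$. In $P\lambda Q$, they are the same words together with $\mathsf g_d\mathsf q$ for the queried strings $d$.

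For $Y\supseteq\{\xi,\eta\}$, the projection of a run to $Y$ contains $\xi\eta$ exactly when some gap from a $\xi$ to the next $\eta$ avoids $Y$. The gap of a query of $d$ contains all letters of the gap of a declaration of $d$. By consistency, $\xi\eta$ is thus a factor of both or neither of $r(\lambda)_Y$ and $r(\lambda_0)_Y$. For all other $Y$, it is a factor of neither.

Lemma 6(iii) gives $\mathbf h\,r(\lambda_0)\equiv_{\mathbf A}\mathbf h\,r(\lambda)$. Only the first of these words lies in $U$, so $U$ is not $\mathbf A$-closed.

Conversely, suppose that $u\in U$, $v\notin U$ and $u\equiv_{\mathbf A}v$. By Lemma 6(i), $v\in H\,r(\lambda)$ for some $\lambda\in\Lambda$. By Lemma 1, each $s_j$ is preceded by the same letter in $u$ and in $v$. So in fact $v\in H'\,r(\lambda)$. As $v\notin U$, the word $\lambda$ comes from an accepting computation.

By Lemma 5(iii), no projection of a word of $H'$ to a set $Y(G)$ contains $\xi\eta$. Fix $d$, and let $G_d$ be the content of $\mathsf g_d$. For a word of $H'R$, Lemma 6(iv) now gives two tests.

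* Its projection to $Y(G_d)$ contains $\xi\eta$ exactly when it declares $d$.
* Its projection to $Y(G_d\cup\{\mathsf q\})$ contains $\xi\eta$ exactly when it declares or queries $d$.

The word $u$ has no queries, so the two tests agree on $u$. By Lemma 1, they agree on $v$. Hence every string queried in $\lambda$ is declared in $\lambda$. The computation is consistent, and $w\in L$. ∎

## 7. Upper bounds

Let $M$ be a monoid of order $N$. Take an alphabet $X$ with one letter for each element of $M$, and let $\mu:X^*\to M$ be evaluation. Then $M\notin\mathbf V$ if and only if there are $u,v\in X^*$ with $u\equiv_{\mathbf V}v$ and $\mu(u)\ne\mu(v)$.

**Membership in $\mathbf B$ is in PSPACE.** The free monoid of rank $N$ in $\mathbf B$ is known to have $2^{O(N^3)}$ elements, by work of Seif and Kitaev (see [KS]). We give a direct encoding of this size that can be updated letter by letter.

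Let $\nu(u)\in\mathbb F_2^X$ count the letters of $u$ modulo two. For $x\in X$, let $D_x(u)$ be the affine hull of
$$\{\nu(u'):u'x\text{ is a prefix of }u\}.$$
The *summary* $(\nu(u),(D_x(u))_{x\in X})$ can be stored in $O(N^3)$ bits. It can be updated in polynomial time when a letter is appended.

Given $\phi:X^*\to B_2^1$, let $f$ be the linear form that sums the coordinates $x$ with $\phi(x)\in\{a,b\}$. The domain of each $\phi(x)$ is empty or an affine subspace of $\mathbb F_2$. So $\phi(u)$ is defined at $i$ exactly when
$$i+f(D_x(u))\subseteq\operatorname{dom}\phi(x)\quad\text{for all }x\in X.$$
In that case it sends $i$ to $i+f(\nu(u))$. Thus $\phi(u)$ can be computed from the summary.

To certify $M\notin\mathbf B$, guess $u$ and $v$ letter by letter, storing only their summaries and their values in $M$. Check that $\mu(u)\ne\mu(v)$, and that $\phi(u)=\phi(v)$ for each of the $6^N$ homomorphisms $\phi$. This uses polynomial space, and Savitch's theorem completes the proof of Theorem 2. ∎

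**Membership in $\mathbf A$ is in coNEXPTIME.** Let $\ell(u)$ be obtained from $u$ by keeping only the last occurrence of each letter. It determines the last letter of every $u_Y$. Let $T(u)$ be the set of pairs $(Y,f)$ such that $f$ is a 2-factor of $\#u_Y$, where $\#$ is a new symbol.

By Lemma 1, the triple $(\mu(u),\ell(u),T(u))$ determines the $\equiv_{\mathbf A}$-class of $u$. Together with a letter $x$, it also determines the triple of $ux$. Hence the prefixes of a shortest word with a given triple have pairwise distinct triples.

Along these prefixes $T$ only grows, so it takes at most $2^NN(N+1)+1$ values. The pair $(\mu,\ell)$ takes at most $N(N+1)^N$ values. Such a shortest word therefore has length $2^{O(N\log N)}$.

If $M\notin\mathbf A$, we can thus guess witnesses $u,v$ of this length. We verify them in exponential time by trying all $6^N$ assignments into $A_2^1$. The identity defining $\mathbf E$ can be checked in polynomial time, so the same bound holds for $\mathbf A\wedge\mathbf E$. This completes the proof of Theorem 3. ∎

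**Remark.** The completeness results also hold for the semigroup varieties generated by $B_2^1$ and $A_2^1$. Their nontrivial monoid identities have nonempty sides, so a monoid lies in the semigroup variety exactly when it lies in the monoid variety. For the upper bounds, apply the same arguments to nonempty words.
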